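# Causal inference with self-selected versions of treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a treatment or control condition exists in several versions, people usually choose their own version, even in a randomized trial. Standard methods compare each version separately with the other arm, so they require this choice to be unconfounded, or nearly so. We keep the usual model of one additive effect per version and assume nothing about the choice. A single binary assignment then yields an exact confidence set for all $K$ effects. Our main theorem shows that this set is always small. In every data set with $I$ matched sets, no rare version and bounded dispersion, it confines each effect to a bounded number of intervals of length $O(I^{-1/(K^2-K+2)})$. No rank condition, moment condition or sampling model is used. Conversely, no valid method can guarantee total length of smaller order than $I^{-1/(2\lfloor (K+1)^2/4\rfloor)}$. The minimax rate is therefore $I^{-1/4}$ for two versions and $I^{-1/8}$ for three, and the reciprocal of its exponent grows quadratically in $K$. Both bounds extend to sensitivity analyses, and to a binary instrument for a treatment with many levels. The set can be reported beside the usual interval for a constant effect without lengthening that interval.

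## 1. Who chooses the version?

The usual definition of a causal effect presumes that treatment and control each have one version (Rubin 1986). Hasegawa, Deshpande, Small and Rosenbaum (2020) showed how to report the conventional interval $\mathcal I_c$ for a constant effect together with a longer interval $\mathcal I_v$ that covers the effects of two versions. Their second interval rests on a separate comparison for each version, so selection into versions must be ignorable or have a bias of known maximum size. Assumptions of this kind also underlie the version-specific effects of VanderWeele and Hernán (2013) and Yoshikawa and Kawano (2026).

Randomization does not justify such assumptions. A coin decides who is offered a drug, but the patient decides how much to take (Efron and Feldman 1991). Can one coin per person reveal the effects of many versions that people select for themselves?

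Valid tests are not the difficulty. Under an additive model, one removes the hypothesized effects and tests for no effect of assignment (Robins and Tsiatis 1991; Imbens and Rosenbaum 2005). The difficulty is to know whether the resulting confidence set says anything, because a comparison of two means gives one equation for $K$ unknowns.

The closest earlier work is that of Loh (2019), who built on Poirier's (2017) use of full independence between an instrument and an error. In our notation, Loh showed that $K+1$ moment equations have at most $(K+1)!$ solutions. He showed that the solution is generically unique, gave consistent estimators, and obtained root-$n$ inference under uniqueness and a nonsingular Jacobian. These results give no rate that holds uniformly over patterns of selection. For $K\ge2$ the Jacobian is singular when the choice of version is unrelated to the response, which is the very case an investigator hopes for.

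Theorems 1 and 4 supply the uniform theory. They determine the minimax rate for $K\le3$, and determine its exponent within a factor of two for every $K$. Proposition 5 lowers Loh's count to $K!$, removes his moment conditions, and shows that $K!$ is best possible.

Slow rates are familiar for finite mixtures (Chen 1995; Feller et al. 2016). For $K$ components from a known one-parameter family, the minimax rate is $n^{-1/(4K-2)}$ (Heinrich and Kahn 2018). Here the components may have different shapes, and the dependence on $K$ becomes quadratic. The upper bound adapts a Wronskian argument used by Voloch (1985) and Brownawell and Masser (1986) for sums with no vanishing subsum.

## 2. Self-selected versions of control in the football study

Hasegawa et al. compared the later memory scores of high school football players with those of two kinds of control: men who played another sport and men who played none. Suppose football had been assigned at random. Boys kept off the team would still have chosen between another sport and none.

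Imagine that half choose each version, that the observed control scores are $N(0,1)$ in both versions, and that the effects of football relative to the two versions are $+1$ and $-1$. The players' scores are then an equal mixture of $N(1,1)$ and $N(-1,1)$. Every comparison of means estimates zero. Both $\mathcal I_c$ and $\mathcal I_v$ shrink to zero, and they miss both effects.

The data nonetheless contain a warning, because the players' scores have variance 2. In general, under additive effects, the treated variance minus the average variance within versions equals the mean squared bias of the separate comparisons. In this example the effects must be $(1,-1)$ or $(-1,1)$. With more versions, the remaining information has to come from the shapes of the distributions.

## 3. Notation and review of treatment assignment in a full match

There are $I$ matched sets. Set $i$ has $n_i$ individuals, of whom $m_i$ are treated, with $\min(m_i,n_i-m_i)=1$. Write $Z_{ij}=1$ if individual $ij$ is treated and $Z_{ij}=0$ otherwise. Versions are labelled $0,1,\ldots,K$. Under assignment $z$, individual $ij$ would choose version $V_{ij}(z)$ and have response

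$$Y_{ij}(z)=r_{ij}-\tau_{V_{ij}(z)},\qquad \tau_0=0. \tag{1}$$

We observe $V_{ij}=V_{ij}(Z_{ij})$ and $Y_{ij}=Y_{ij}(Z_{ij})$. The quantities $r_{ij}$, $V_{ij}(0)$ and $V_{ij}(1)$ are fixed and may be related in any way. The parameter is $\tau=(\tau_1,\ldots,\tau_K)$.

The leading case is that of *versions of control*, in which $V_{ij}(1)=0$ and $V_{ij}(0)\ge1$. Then $\tau_v$ is the effect of treatment relative to control version $v$. Versions of treatment are handled by exchanging the arms. Model (1) also covers a binary instrument for a treatment with $K+1$ levels.

Each set has one distinguished individual, its only treated subject or its only control. In a pair, take the treated subject. Let $\pi_{ij}$ be the chance that $ij$ is distinguished. We use Rosenbaum's (2002, §4) model, in which sets are independent and

$$\pi_{ij}\le\Gamma\,\pi_{ik}\quad\text{for all } i,j,k. \tag{2}$$

Random assignment is the case $\Gamma=1$. Write $\gamma=(\Gamma-1)/(\Gamma+1)$. Condition (2) restricts the assignment of treatment and says nothing about the choice of version.

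## 4. Inference with self-selected versions

### 4.1 Structure of the problem

Give each control the weight $a_{ij}=1/\{I(n_i-m_i)\}$ and each treated subject the weight $a_{ij}=-1/(Im_i)$, so that $\sum|a_{ij}|=2$. Let $q_v=\sum a_{ij}1(V_{ij}=v)$ and $q_A=\sum_{v\in A}q_v$. Note that $\sum_{v=0}^Kq_v=0$.

Fix $0<\eta\le1$ and a scale $s>0$ in advance. Call the observed data *regular* if

- (R1) $|q_A|\ge\eta$ for every nonempty $A\subseteq\{1,\ldots,K\}$; and
- (R2) there are closed intervals $J_0,\ldots,J_K$ of length $s$ with $\sum|a_{ij}|\,1(Y_{ij}\notin J_{V_{ij}})\le\eta/4$.

Both conditions can be checked from the data. With versions of control, (R1) says only that each version accounts for a weighted fraction at least $\eta$ of the controls. In general, (R1) is a quantitative form of Loh's relevance condition, without which there can be a continuum of solutions. Condition (R2) holds automatically for a score with range $s$.

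To test $\tau=t$, put $t_0=0$ and $R_{ij}=Y_{ij}+t_{V_{ij}}$. Under this hypothesis $R_{ij}=r_{ij}$, whatever the assignment. Let

$$D=(K+1)^3,\qquad \omega=\frac{\eta}{8D(K+1)s},\qquad \iota=\sqrt{-1}.$$

Let $\Psi$ consist of the indicators of the half-lines $(-\infty,y]$ and the functions $y\mapsto\frac12e^{\iota l\omega y}$, $l=1,\ldots,D$. The test statistic is

$$T(Z,R)=\sup_{\psi\in\Psi}\Big|\sum_{ij}a_{ij}\,\psi(R_{ij})\Big|.$$

It is a Kolmogorov–Smirnov statistic supplemented by $D$ Fourier coefficients.

Let $P_t$ be the largest value of $\Pr\{T(Z^*,R)\ge T(Z,R)\}$ over distributions of $Z^*$ satisfying (2), with $R$ held fixed. When $\Gamma=1$, this is an ordinary permutation $P$-value. Let $\mathcal C=\{t:P_t>\alpha\}$, and let $\mathcal C_v$ be its projection on coordinate $v$.

### 4.2 The confidence set is small in every regular data set

Define

$$\kappa^+=\frac{K(K-1)}2+1,\qquad \varepsilon=\gamma+\frac{8+\sqrt D+\sqrt{2\log(1/\alpha)}}{\sqrt I}.$$

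**Theorem 1.** *(i) Under (1) and (2), $\Pr(\tau\in\mathcal C)\ge1-\alpha$.*

*(ii) There are constants $N_K$ and $C_K$, depending only on $K$, with the following property. If $\varepsilon\le\eta/2$, then for every regular data set each $\mathcal C_v$ is contained in a union of at most $N_K$ intervals, each of length at most*

$$C_K\,\frac s\eta\Big(\frac\varepsilon\eta\Big)^{1/\kappa^+}.$$

Part (ii) is a deterministic statement. It rests on the following lemma, which is proved in the Appendix.

**Lemma 2.** *Let $b_{lv}$, for $1\le l\le D$ and $0\le v\le K$, be any complex numbers, and let $\delta>0$. For $\theta\in[-1,1]^K$, put $\theta_0=0$ and*

$$E_l(\theta)=\sum_{v=0}^Kb_{lv}e^{\iota l\theta_v},\qquad E_{lA}(\theta)=\sum_{v\in A}b_{lv}e^{\iota l\theta_v}.$$

*Let $S$ be the set of $\theta$ such that $|E_l(\theta)|\le\delta$ and $|E_{lA}(\theta)|\ge1$ for all $l$ and all nonempty $A\subseteq\{1,\ldots,K\}$. Each coordinate projection of $S$ is a union of at most $N$ intervals of length at most $C\delta^{1/\kappa^+}$, where $N$ and $C$ depend only on $K$.*

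**Proof of Theorem 1.** At $t=\tau$ the $R_{ij}$ are fixed, and $P_\tau$ is at least the true tail probability of $T$. This proves (i). The proof of (ii) has three steps.

*Step 1: every $t\in\mathcal C$ has $T\le\varepsilon$.* Fix $R$ and a distribution satisfying (2). Let $X_i$ be the value of $R_{ij}$ for the distinguished individual in set $i$, and let $\bar\psi_i$ be the mean of $\psi(R_{ij})$ over that set. Set $i$ contributes

$$\pm\frac{c_i}{I}\{\psi(X_i)-\bar\psi_i\},\qquad c_i=\frac{n_i}{n_i-1}\le2,$$

to the sum in $T$. The range of $\psi$ has diameter at most one, so this contribution has modulus at most $1/I$. Apart from sign, its expectation is

$$\frac1{I(n_i-1)}\sum_{j<k}(\pi_{ij}-\pi_{ik})\{\psi(R_{ij})-\psi(R_{ik})\}.$$

This has modulus at most $\gamma/I$, because $|\pi_{ij}-\pi_{ik}|\le\gamma(\pi_{ij}+\pi_{ik})$.

Now center each sum at its expectation. For the indicators, symmetrize with random signs, order the $X_i$, and apply Doob's $L^2$ inequality. The expected supremum is at most $4(\sum c_i^2)^{1/2}/I\le8/\sqrt I$. Each Fourier sum has variance at most $1/I$, so their expected maximum is at most $\sqrt{D/I}$. Hence $ET\le\gamma+(8+\sqrt D)/\sqrt I$.

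Changing one $X_i$ changes $T$ by at most $2/I$. McDiarmid's (1989) inequality then gives $\Pr(T\ge\varepsilon)\le\alpha$. An observed value $T\ge\varepsilon$ therefore has $P_t\le\alpha$.

*Step 2: the shifted intervals overlap.* Let $t\in\mathcal C$. Suppose the union of the intervals $J_v+t_v$ is not connected. Then some $y$ lies to the right of the intervals indexed by a nonempty proper subset $A$ of $\{0,\ldots,K\}$, and to the left of the rest. By (R2),

$$\Big|\sum a_{ij}1(R_{ij}\le y)-q_A\Big|\le\eta/4.$$

By (R1), applied to $A$ or its complement, $T\ge3\eta/4>\varepsilon$. This contradicts Step 1. So, writing $y_v$ for the midpoint of $J_v$, we have $|y_v+t_v-y_0|\le Ks$.

*Step 3: application of the lemma.* Put

$$\theta_v=\omega(y_v+t_v-y_0),\qquad b_{lv}=\frac4\eta\sum_{ij:\,V_{ij}=v}a_{ij}e^{\iota l\omega(Y_{ij}-y_v)}.$$

The $b_{lv}$ do not depend on $t$. Step 2 gives $|\theta_v|\le1$, and Step 1 gives $|E_l(\theta)|\le8\varepsilon/\eta$.

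If $Y_{ij}\in J_{V_{ij}}$, then $|R_{ij}-y_0|\le(K+1)s$, so $|e^{\iota l\omega(R_{ij}-y_0)}-1|\le\eta/8$. For the other individuals this difference is at most 2. Thus

$$\Big|\frac\eta4E_{lA}(\theta)-q_A\Big|\le2\cdot\frac\eta8+2\cdot\frac\eta4=\frac{3\eta}4,$$

and (R1) gives $|E_{lA}(\theta)|\ge1$. Lemma 2 with $\delta=8\varepsilon/\eta$ completes the proof. ∎

### 4.3 Reporting three intervals

Hasegawa et al. avoided a correction for multiplicity by nesting their intervals, and the same device works here. With two versions of control, let $\mathcal I_s$ be the shortest interval containing $\mathcal I_v$, $\mathcal C_1$ and $\mathcal C_2$. The investigator makes three statements.

- (a) If $\tau_1=\tau_2$, then $\mathcal I_c$ contains the common effect.
- (b) If the separate comparisons for the two versions are valid, then $\mathcal I_v$ contains both effects.
- (c) However the versions were chosen, $\mathcal I_s$ contains both effects.

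**Proposition 3.** *Under (1) and (2), all three statements are true with probability at least $1-\alpha$.*

**Proof.** Consider the first statement whose premise holds. Its interval covers with probability at least $1-\alpha$, by Proposition 1 of Hasegawa et al. or by Theorem 1(i). Since $\mathcal I_c\subseteq\mathcal I_v\subseteq\mathcal I_s$, the later statements are then true as well. ∎

## 5. Can any method do better?

Let $\kappa^-=\lfloor(K+1)^2/4\rfloor$. The length of a set means its Lebesgue measure.

**Theorem 4.** *Consider $I$ matched pairs with $K$ versions of control, and take $\eta=1/(2K)$. There are $c>0$ and $I_0$, depending only on $K$ and $\alpha$, such that the following holds for $I\ge I_0$, $\Gamma\ge1$ and $s>0$. If a confidence set $\mathcal D$ for $\tau_1$ has coverage at least $1-\alpha$ whenever (1) and (2) hold, then in some randomized experiment*

$$E\{\operatorname{length}(\mathcal D)\,1(\text{the data are regular})\}\ge c\,s\,(\gamma+I^{-1/2})^{1/\kappa^-}.$$

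Table 1 compares the two theorems. For every $K$ we have $\kappa^-\le\kappa^+<2\kappa^-$.

*Table 1. Order of the worst-case length when $\Gamma=1$. In a sensitivity analysis, replace $I^{-1/2}$ by $\gamma+I^{-1/2}$.*

| $K$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Attained (Theorem 1) | $I^{-1/2}$ | $I^{-1/4}$ | $I^{-1/8}$ | $I^{-1/14}$ | $I^{-1/22}$ |
| Lower bound (Theorem 4) | $I^{-1/2}$ | $I^{-1/4}$ | $I^{-1/8}$ | $I^{-1/12}$ | $I^{-1/18}$ |

In the construction, $g$ versions move by amounts of order $d$ while changing the pooled distribution by only $d^g$. The other $h$ versions then cancel the first $h$ powers of that change.

**Proof.** Let $g=\lceil(K+1)/2\rceil$ and $h=K-g$, so that $\kappa:=g(h+1)=\kappa^-$. Constants $C$ depend only on $K$.

*A curve of effects.* For $0\le u\le1$, let

$$x_v(u)=\cos\frac{\arccos u+2\pi(v-1)}g,\qquad v=1,\ldots,g.$$

These are the points at which the Chebyshev polynomial of degree $g$ equals $u$. Only the constant term of that equation involves $u$. By Newton's identities, $\sum_vx_v^l$ is a polynomial in $u$ of degree at most $l/g$. Also $\sum_vx_v=0$ when $g\ge2$. For $0<d\le1$, put $\sigma=d^gu$ and

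$$t_v(u)=d\,x_v(u)+\frac{\sigma+\cdots+\sigma^h}{g}\quad(v\le g),\qquad t_{g+j}(u)=-\sigma^j\quad(1\le j\le h).$$

As $u$ runs over $[0,1]$, $t_1(u)$ covers an interval of length at least $d\{1-\cos(\pi/(2g))\}$.

*Cancellation.* Expand $\sum_{v\le g}e^{zt_v}$ as a power series in $d$. Its coefficients are polynomials in $z$ and $u$, and $u^j$ is always accompanied by at least $d^{gj}$. Hence

$$\sum_{v\le g}e^{zt_v}\equiv\sum_{j=0}^h\sigma^jH_j(z,d)\pmod{d^\kappa}$$

for polynomials $H_j$. If $h\ge1$, then $g\ge2$ and $\sum_{v\le g}t_v=\sigma+\cdots+\sigma^h$. So $H_j\equiv z\pmod{z^2}$ for $j\ge1$. Define $B_1,\ldots,B_h$ recursively by

$$zB_j=H_j+\sum_{w\mid j,\ w<j}B_w\frac{(-z)^{j/w}}{(j/w)!}.$$

The last sum is divisible by $z^2$, so each $B_j$ is a polynomial in $(z,d)$ with $B_j(0,d)=1$. The recursion says that the coefficient of $\sigma^j$ in $\sum_wB_we^{-z\sigma^w}$ is $-H_j$. Therefore

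$$\sum_{v\le g}e^{zt_v}+\sum_{j=1}^hB_je^{zt_{g+j}}\equiv H_0+\sum_{j=1}^hB_j\pmod{d^\kappa}, \tag{3}$$

and the right side does not involve $u$.

*Distributions.* Let $f$ be the logistic density with scale $L\ge1$. It satisfies $|f^{(k)}|\le C_kL^{-k}f$ and $f(y-t)\le e^{|t|}f(y)$. Put $f_v=f$ for $v\le g$, and $f_{g+j}=B_j(-\partial_y,d)f$. Choose $L$ large, depending only on $K$, so that $f/2\le f_v\le2f$ for all $d\le1$. Each $f_v$ is then a density. Let

$$F_u(y)=\frac1K\sum_{v=1}^Kf_v\{y-t_v(u)\}.$$

By (3) with $z=-\partial_y$, the Taylor polynomial of $F_u(y)$ in $d$ of degree $\kappa-1$ does not depend on $u$. The remainder is at most $Cd^\kappa f(y)$, and $f/C\le F_u\le Cf$. Hence

$$\sup_{u,y}\Big|\log\frac{F_u(y)}{F_0(y)}\Big|\le Cd^\kappa. \tag{4}$$

Define experiment $u$ as follows. Independently for each individual, draw $V(0)$ uniformly from $\{1,\ldots,K\}$, draw $Y(0)$ from $f_{V(0)}$, and set $r=Y(1)=Y(0)+t_{V(0)}(u)$. Then randomize within pairs. Model (1) holds with $\tau=t(u)$. The controls' data have the same law for all $u$, and the treated responses have density $F_u$. Write $Q_u$ for the law of the data.

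Because all densities are at most $Cf$, there is a scale $s_K$ for which $Q_0(\text{regular})\to1$ as $I\to\infty$, uniformly in $d$. By rescaling the responses, it suffices to treat $s=s_K$.

*Sampling error.* Take $d^\kappa=c_1I^{-1/2}$. By (4), the Kullback–Leibler divergence between $Q_0$ and $Q_u$ is at most $Cc_1^2$. For small $c_1$, Pinsker's inequality bounds their total variation distance by $(1-\alpha)/3$. So, for large $I$,

$$Q_0\{t_1(u)\in\mathcal D\text{ and the data are regular}\}\ge(1-\alpha)/3\quad\text{for all }u. \tag{5}$$

*Hidden bias.* If $\gamma>0$, we may instead take $d^\kappa=c_2\gamma$. In each pair, choose the treated position by a fair coin. Draw $r$ from $F_0$ for the treated subject and from $F_u$ for the control. For both, draw $V(0)$ from its conditional law given $r$ in experiment $u$, and let $\tau=t(u)$. The data have law exactly $Q_0$. Given the individuals' attributes, the odds that the first is treated are

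$$\frac{F_0(r_{i1})F_u(r_{i2})}{F_u(r_{i1})F_0(r_{i2})}.$$

By (4) and $\log\Gamma\ge2\gamma$, these odds satisfy (2) when $c_2$ is small. So (5) holds again.

Use the larger of the two values of $d$, and integrate (5) over the values of $t_1(u)$. ∎

## 6. How many answers can fit the data?

Theorem 1 allows several intervals because several values of $\tau$ may fit perfectly. In a population, let $\nu_v$ be the sub-distribution of responses with version $v$ among controls, minus the corresponding sub-distribution among treated subjects. Its total mass is $q_v$. Say that $t$ *fits* if $t_0=0$ and

$$\sum_{v=0}^K\int\psi(y+t_v)\,d\nu_v(y)=0\quad\text{for every bounded measurable }\psi.$$

**Proposition 5.** *If $q_A\ne0$ for every nonempty $A\subseteq\{1,\ldots,K\}$, then at most $K!$ vectors fit. For every such $q$, there are measures $\nu_v$ for which exactly $K!$ vectors fit.*

**Proof.** Consider the polynomials $P_j(x)=\sum_{v=1}^Kq_vx_v^j$, $j=1,\ldots,K$, on $\mathbb C^K$. At a common zero, group together the equal nonzero coordinates. A Vandermonde argument forces each group to have $q_A=0$, which is excluded. So the origin is the only common zero, and by Bézout's theorem it has multiplicity $K!$.

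Let $\psi_j(y)=y^je^{-\xi y^2}$, put $x_0=0$, and define the entire functions

$$\Phi_j(x)=\sum_{v=0}^K\int\psi_j(y/L+x_v)\,d\nu_v(y).$$

Let $L\to\infty$ and then $\xi\downarrow0$. By bounded convergence, $\Phi\to P$ uniformly on the closed unit ball. So for a fixed small $\xi$ and all large $L$, we have $\|\Phi-P\|<\|P\|$ on the unit sphere. By Rouché's theorem in several variables (Lloyd 1979), $\Phi$ then has exactly $K!$ zeros in the ball, counted with multiplicity. If $t$ fits, then $\Phi(t/L)=0$. Any $K!+1$ fitting vectors would give too many zeros once $L$ is large.

For the second claim, define $\nu_v$ by the oriented integral $\int\psi\,d\nu_v=\int_0^{q_v}\psi(y)\,dy$. List the versions in any order beginning with 0, and let $t_v$ be the sum of $q_w$ over the predecessors of $v$. The integrals telescope to zero, so $t$ fits. The $t_v$ are distinct because no proper subsum vanishes. The successor of $v$ is the version $w$ with $t_w=t_v+q_v$, so $t$ determines the order. Thus the $K!$ orders give $K!$ different vectors. ∎

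## 7. Faster rates in favorable situations

The same set $\mathcal C$ does better than Table 1 away from the worst case. Consider versions of control with $\Gamma=1$, and suppose the matched sets are independent and identically distributed. Pick an individual at random from a matched set, and let

$$G_v(y)=\Pr\{r\le y,\,V(0)=v\},\qquad F=\sum_{v=1}^KG_v,\qquad p_v=G_v(\infty)>0.$$

**Proposition 6.** *(i) If the choice of version is in fact unrelated to $r$, so that $G_v=p_vF$, then $\sup_{t\in\mathcal C}\|t-\tau\|=O_p(I^{-1/4})$, for every $K$ and every $F$.*

*(ii) If the $G_v$ are linearly independent and only $\tau$ fits, then $\sup_{t\in\mathcal C}\|t-\tau\|=O_p(I^{-1/2})$.*

**Proof.** For $\Delta=t-\tau$, let

$$e(\Delta)=\sup_y\Big|\sum_vG_v(y-\Delta_v)-F(y)\Big|.$$

The weighted empirical versions of $F$ and the $G_v$ are uniformly within $O_p(I^{-1/2})$ of their means. By Step 1 of the proof of Theorem 1, $\sup_{t\in\mathcal C}e(t-\tau)=O_p(I^{-1/2})$. Let $k(y)=e^{-y^2/2}$, which has total variation 2.

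For (i), let $X$ and $X'$ be independent with law $F$ and characteristic function $\varphi$. Put

$$H(a)=E\,k(X-X'+a)=(2\pi)^{-1/2}\int|\varphi(w)|^2\cos(wa)\,k(w)\,dw.$$

The second form shows that $H(a)<H(0)$ for $a\ne0$, that $H''(0)<0$, and that $H$ vanishes at infinity. So $H(0)-H(a)\ge c\min(a^2,1)$ for some $c>0$. Integration by parts gives $\sum_vp_v\{H(0)-H(\Delta_v)\}\le2e(\Delta)$, which proves (i).

For (ii), put $k_v(a)=\int k(y+a)\,dG_v(y)$. The derivatives $k_v'$ are linearly independent, and the $k_v''$ are bounded. Hence

$$2e(\Delta)\ge\sup_a\Big|\sum_v\{k_v(a+\Delta_v)-k_v(a)\}\Big|\ge c\|\Delta\|-C\|\Delta\|^2.$$

The function $e$ is lower semicontinuous and positive for $\Delta\ne0$, and its lower limit at infinity is at least $\min_vp_v$. So it is bounded away from zero outside any neighborhood of the origin. This proves (ii). ∎

## 8. Discussion: the price of letting people choose

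With additive effects, an investigator need not assume anything about why people took one version rather than another. Random assignment of the treatment alone confines every version's effect to a set whose length shrinks at a polynomial rate, uniformly over patterns of selection. The primary interval is unchanged. The price falls on the secondary analysis: with two versions, the rate $I^{-1/2}$ becomes $I^{-1/4}$, and a small bias $\gamma$ in treatment assignment can produce uncertainty of order $\sqrt\gamma$. Theorem 4 shows that this price cannot be avoided.

The results have limits. The exact exponent for $K\ge4$ remains open. The constants in Theorem 1(ii) are not computed, and its condition on $\varepsilon$ requires large $I$, although coverage holds at every sample size. The single interval $\mathcal I_s$ need not shrink to the range of the true effects when several vectors fit. Finally, versions must be recorded, and additivity matters, because other variation in effects also changes the shape of the response distribution.

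## References

Bochnak, J., Coste, M. and Roy, M.-F. (1998), *Real Algebraic Geometry*, Berlin: Springer.

Brownawell, W. D. and Masser, D. W. (1986), "Vanishing sums in function fields," *Mathematical Proceedings of the Cambridge Philosophical Society*, 100, 427–434.

Chen, J. (1995), "Optimal rate of convergence for finite mixture models," *Annals of Statistics*, 23, 221–233.

Efron, B. and Feldman, D. (1991), "Compliance as an explanatory variable in clinical trials," *Journal of the American Statistical Association*, 86, 9–17.

Feller, A., Greif, E., Ho, N., Miratrix, L. and Pillai, N. (2016), "Weak separation in mixture models and implications for principal stratification," arXiv:1602.06595.

Hasegawa, R. B., Deshpande, S. K., Small, D. S. and Rosenbaum, P. R. (2020), "Causal inference with two versions of treatment," *Journal of Educational and Behavioral Statistics*, 45, 426–445; arXiv:1705.03918.

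Heinrich, P. and Kahn, J. (2018), "Strong identifiability and optimal minimax rates for finite mixture estimation," *Annals of Statistics*, 46, 2844–2870.

Imbens, G. W. and Rosenbaum, P. R. (2005), "Robust, accurate confidence intervals with a weak instrument," *Journal of the Royal Statistical Society* A, 168, 109–126.

Lloyd, N. G. (1979), "Remarks on generalising Rouché's theorem," *Journal of the London Mathematical Society*, 20, 259–272.

Loh, I. (2019), "Nonparametric identification and estimation with independent, discrete instruments," arXiv:1906.05231.

McDiarmid, C. (1989), "On the method of bounded differences," in *Surveys in Combinatorics*, Cambridge University Press, 148–188.

Poirier, A. (2017), "Efficient estimation in models with independence restrictions," *Journal of Econometrics*, 196, 1–22.

Pólya, G. (1922), "On the mean-value theorem corresponding to a given linear homogeneous differential equation," *Transactions of the American Mathematical Society*, 24, 312–324.

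Robins, J. M. and Tsiatis, A. A. (1991), "Correcting for non-compliance in randomized trials using rank preserving structural failure time models," *Communications in Statistics: Theory and Methods*, 20, 2609–2631.

Rosenbaum, P. R. (2002), *Observational Studies* (2nd edition), New York: Springer.

Rubin, D. B. (1986), "Comment: Which ifs have causal answers," *Journal of the American Statistical Association*, 81, 961–962.

van den Dries, L. (1998), *Tame Topology and O-minimal Structures*, Cambridge University Press.

VanderWeele, T. J. and Hernán, M. A. (2013), "Causal inference under multiple versions of treatment," *Journal of Causal Inference*, 1, 1–20.

Voloch, J. F. (1985), "Diagonal equations over function fields," *Boletim da Sociedade Brasileira de Matemática*, 16, 29–39.

Yoshikawa, K. and Kawano, S. (2026), "Identification and estimation under multiple versions of treatment: mixture-of-experts approach," arXiv:2601.00287.

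## Appendix: Proof of Lemma 2

The proof follows a curve inside $S$ and compares a ratio of Wronskians at two frequencies. At a low frequency the ratio is at most of order $\delta$, because the exponentials nearly cancel. At a high frequency it is at least one. The Wronskians are polynomials in the frequency, and their degrees limit how quickly the ratio can change.

Throughout, the word "bounded" and the constants $c,C>0$ refer to bounds that depend only on $K$.

### A.1 Semialgebraic preliminaries

A semialgebraic set or function has *bounded complexity* if it is described by a bounded number of polynomial equations and inequalities of bounded degree, with arbitrary real coefficients. We use the following standard facts (Bochnak et al. 1998; van den Dries 1998).

- Bounded complexity is preserved by projection, arithmetic operations and differentiation. A projection has a section of bounded complexity.
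- A subset of the line of bounded complexity is a union of a bounded number of intervals, some of which may be points.
- A function of one variable of bounded complexity is analytic off a bounded number of points, and satisfies a nonzero polynomial equation of bounded degree.

**Lemma 7.** *Given a bounded number of real analytic functions on $(0,1)$, each semialgebraic of bounded complexity, there is a point $x$ at which every one of them, $f$, that is not identically zero satisfies $f(x)\ne0$ and $|f'(x)|\le C|f(x)|$.*

**Proof.** Each such $f$ satisfies a nontrivial equation $\sum_jc_j(x)f(x)^j=0$ of bounded degree. Mark the complex roots of all the nonzero polynomials $c_j$. Also mark the zeros of all the $f$ and $f'$ that do not vanish identically. There are boundedly many marked points, so some subinterval $J$ of length $\ell\ge c$ is at distance at least $\ell$ from all of them. On $J$, each nonzero $|c_j|$ varies by a bounded factor.

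At each $x\in J$, the two largest terms $|c_jf^j|$ are nonzero and within a bounded factor of each other. So $\log|f(x)|$ lies within a bounded distance of one of a bounded number of constants. By continuity, $\log|f|$ has bounded oscillation on $J$. It is also monotone there, so $\int_J|f'/f|\le C$. Sum over the functions, and choose a point at which the total integrand is at most its average. ∎

### A.2 A curve in $S$ and a point on it

In the coordinates $u_v=\tan(\theta_v/2)$, the set $S$ is semialgebraic of bounded complexity. So each projection is a union of a bounded number of intervals. Suppose one of them, in the first coordinate say, has length $\lambda_0>0$. We must show that $\lambda_0^{\kappa^+}\le C\delta$.

Choose a section of bounded complexity over this interval. Restrict it to an open subinterval of length at least $c\lambda_0$ on which it is analytic, and rescale $u_1$ linearly to a parameter $x\in(0,1)$. This gives an analytic curve $\theta(x)$ in $S$ with $|\theta_1'|\ge c\lambda_0$. Each $\theta_v'=2u_v'/(1+u_v^2)$ has bounded complexity.

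Call $v$ and $w$ equivalent if $\theta_v'\equiv\theta_w'$. In that case $e^{z\theta_v}$ and $e^{z\theta_w}$ are proportional as functions of $x$. Keep one representative of each class, with 0 representing its own class. There are $n$ representatives, where $2\le n\le K+1$.

For an ordered set $H$ of representatives and $z\in\mathbb C$, let

$$W_H(z,x)=\exp\Big(-z\sum_{v\in H}\theta_v\Big)\operatorname{Wr}\big(e^{z\theta_v}:v\in H\big),\qquad W_\emptyset=1,$$

where the Wronskian is taken in $x$. The function $e^{-z\theta_v}\partial_x^ke^{z\theta_v}$ is a polynomial in $z$ of degree at most $k$. Its coefficient of $z^k$ is $(\theta_v')^k$, and it has no constant term if $k\ge1$. Therefore, for nonempty $H$,

$$W_H\text{ is a polynomial in }z\text{ of degree at most }\tbinom{|H|}2,\text{ divisible by }z^{|H|-1}. \tag{6}$$

Its top coefficient is the Vandermonde determinant of the $\theta_v'$, $v\in H$. All its coefficients are real functions of $x$ of bounded complexity.

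Apply Lemma 7 to the following functions and their first $K$ derivatives: the $u_v$, the differences $\theta_v'-\theta_w'$, the coefficients of all the $W_H$, and the real and imaginary parts of the $E_l\{\theta(x)\}$. From now on, everything is evaluated at the resulting point. There, each listed function $f$ satisfies

$$|f^{(k)}|\le C|f|\qquad(k\le K+1). \tag{7}$$

The representatives have distinct values of $\theta_v'$ at this point, so no $W_H$ is the zero polynomial.

Let $\lambda=\max_v|\theta_v'|$. Using (7), together with $|u_v|\le1$ and $\theta_0\equiv0$, we get

$$c\lambda_0\le\lambda\le C,\qquad|\theta_v^{(k)}|\le C\lambda\quad(1\le k\le K+1).$$

The $n$ values $\theta_v'$ include 0 and span a range of at least $\lambda$. Cutting at the largest gap divides the representatives into nonempty sets $A$ and $B$, with $0\in B$ and

$$|\theta_v'-\theta_w'|\ge\lambda/K\qquad(v\in A,\ w\in B). \tag{8}$$

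Order each set, and write $W=W_{A\cup B}$ with $A$ listed first.

### A.3 Admissible frequencies

For a polynomial $P=\sum P_jz^j$ and $\rho>0$, let $\|P\|_\rho=\sum|P_j|\rho^j$. Consider $W$ and the polynomials $W_H$ for nonempty initial segments $H$ of $A$ or of $B$. Together they have at most $(n+1)\binom n2<D$ roots. So at least one of the points $z=\iota l\rho$, $l=1,\ldots,D$, is at distance at least $\rho/2$ from every root. Call such a $z$ *admissible for $\rho$*.

For admissible $z$ and each root $\zeta$, we have $\rho+|\zeta|\le(2D+3)|z-\zeta|$. Factoring into linear terms and then using (7) shows that each of these polynomials satisfies

$$c\|W_H\|_\rho\le|W_H(z)|\le C\|W_H\|_\rho,\qquad|\partial_x^kW_H(z)|\le C|W_H(z)|\quad(k\le K+1). \tag{9}$$

The constants do not depend on $\rho$.

### A.4 The ratio of Wronskians as a determinant

Fix an admissible $z$. Write $A=(v_1,\ldots,v_a)$, let $A_j$ be its initial segment of length $j$, and define near the chosen point

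$$\beta_{v_j}=z\theta_{v_j}'+\frac{\partial_xW_{A_j}}{W_{A_j}}-\frac{\partial_xW_{A_{j-1}}}{W_{A_{j-1}}}.$$

Define $\beta_w$ for $w\in B$ in the same way, and let $b=|B|$. By (9),

$$|\beta_v-z\theta_v'|\le C,\qquad|\beta_v^{(k)}|\le C(1+|z|\lambda)\quad(0\le k\le K). \tag{10}$$

Each $\beta_{v_j}$ is the logarithmic derivative of a ratio of consecutive Wronskians. By the classical factorization of a linear differential operator (Pólya 1922), the operator $(\partial_x-\beta_{v_a})\cdots(\partial_x-\beta_{v_1})$ annihilates $e^{z\theta_v}$ for every $v\in A$.

For $y$ in the span of these functions, put $y_1=y$ and $y_{j+1}=y_j'-\beta_{v_j}y_j$. Then $y_j'=\beta_{v_j}y_j+y_{j+1}$ and $y_{a+1}=0$. Repeated differentiation gives

$$(y,y',\ldots,y^{(n-1)})^{\mathsf T}=M_A\,(y_1,\ldots,y_a)^{\mathsf T}.$$

Here $M_A$ is an $n\times a$ matrix whose entries are fixed polynomials in the $\beta_v$ and their derivatives. Its top $a\times a$ block is triangular with unit diagonal. Define $M_B$ likewise. Applying these identities to each $e^{z\theta_v}$ and taking determinants gives

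$$\mathcal R:=\det[M_A\ M_B]=\frac{W(z)}{W_A(z)W_B(z)}. \tag{11}$$

Give $\beta_v^{(k)}$ the weight $k+1$. In either block, the entry in row $k\ge0$ and column $j\ge1$ is homogeneous of weight $k-j+1$. So $\mathcal R$ is a fixed polynomial, homogeneous of weight $\binom n2-\binom a2-\binom b2=ab$.

The part of $\mathcal R$ that contains no derivatives can be found by taking the $\theta_v$ to be linear. Then the $\beta_v$ are constant and (11) is a ratio of Vandermonde determinants. Every other monomial contains a derivative, so its ordinary degree is less than its weight. Thus

$$\mathcal R=\prod_{v\in A,\,w\in B}(\beta_w-\beta_v)+\big\{\text{a fixed polynomial of degree at most }ab-1\text{ in the }\beta_v^{(k)}\big\}. \tag{12}$$

### A.5 Comparing two frequencies

*Low frequency.* Take $\rho=1$ and an admissible $z=\iota l$. By (10), the entries of $[M_A\ M_B]$ are bounded. Write $E_l=y^A+y^B$, where $y^A$ collects the terms whose representative is in $A$. The class of 0 is represented in $B$, so $|y^A|\ge1$ by the definition of $S$. Also

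$$(E_l,E_l',\ldots,E_l^{(n-1)})^{\mathsf T}=[M_A\ M_B]\,(y_1^A,\ldots,y_a^A,y_1^B,\ldots,y_b^B)^{\mathsf T}.$$

By (7), the left side has norm at most $C\delta$. Cramer's rule for the coordinate $y_1^A=y^A$ gives $|\mathcal R\,y^A|\le C\delta$. By (9) and (11),

$$\|W\|_1\le C\delta\,\|W_A\|_1\|W_B\|_1. \tag{13}$$

*High frequency.* Take $\rho=M/\lambda$ with $M\ge1$, and an admissible $z$, so that $M\le|z|\lambda\le DM$. By (8), (10) and (12), for large $M$,

$$|\mathcal R|\ge(M/K-C)^{ab}-CM^{ab-1},$$

where $C$ does not depend on $M$. Fix $M$, depending only on $K$, so large that $|\mathcal R|\ge1$ and $\rho\ge1$. By (9) and (11),

$$\|W_A\|_\rho\|W_B\|_\rho\le C\|W\|_\rho. \tag{14}$$

Now combine (6), (14) and (13):

$$\rho^{\,n-2}\|W_A\|_1\|W_B\|_1\le\|W_A\|_\rho\|W_B\|_\rho\le C\rho^{\binom n2}\|W\|_1\le C\delta\,\rho^{\binom n2}\|W_A\|_1\|W_B\|_1.$$

Since $\binom n2-(n-2)=\binom{n-1}2+1\le\kappa^+$ and $\rho\ge1$, it follows that $1\le C\delta(M/\lambda)^{\kappa^+}$. Because $\lambda\ge c\lambda_0$, we obtain $\lambda_0^{\kappa^+}\le C\delta$. ∎
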